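\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}

\title{Feedback Capacity of the $K$-User Gaussian Interference Channel to Within a Vanishing Gap: the Case of Shared Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the capacity region of the Gaussian interference channel with any number $K$ of users and asymmetric complex gains, when the channel outputs are fed back to all transmitters. The region is given by $2K$ explicit inequalities. For every nonsingular channel matrix, the gap depends on the conditioning of the matrix but not on the SNR. If the interference amplitudes add up to at most a fraction $\eta<1$ of the direct amplitudes, the gap is at most $\log\frac{(1+\eta)^2}{(1-\eta)^4}$ bits per user. This bound is \emph{independent of $K$} and \emph{vanishes} with $\eta$, however far the interference lies above the noise. In networks of bounded degree, feedback from a bounded neighborhood already gives a vanishing gap. We also find the exact region for every invertible linear deterministic channel, and extend the constant gap to multiple antennas.
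\end{abstract}
\begin{IEEEkeywords}
Feedback Capacity, The $K$-User Gaussian Interference Channel, A Deterministic Model
\end{IEEEkeywords}

\section{Introduction}

Feedback leaves the capacity of a memoryless point-to-point channel unchanged \cite{Shannon}. In the two-user Gaussian multiple access and broadcast channels it helps, but only by a bounded number of bits \cite{Ozarow,OL}. Suh and Tse \cite{ST09} showed that in the two-user interference channel the gain can be arbitrarily large. They located the symmetric capacity to within 1.7075 bits, and later the whole region to within 2 bits \cite{ST11}.

What does feedback achieve when \emph{many} pairs interfere? Without feedback, the $K$-user problem is badly behaved. Its degrees of freedom depend on whether the gains are rational \cite{EO,Motahari}, and its sum capacity can be a noncomputable number \cite{Wyd}. We show that sharing the feedback among the transmitters removes the dependence on arithmetic and leads to a short formula.

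Let $H_{jk}$ be the gain from transmitter $k$ to receiver $j$. Up to a gap, the capacity region is described by
\begin{align}\label{eq:O}
R_j\le\log(1+a_j),\qquad
2^{R_j}\Big(1+\sum_{k\ne j}\frac{|H_{jk}|^2}{a_k}\big(2^{R_k}-1\big)\Big)\le 1+b_j,
\qquad 1\le j\le K .
\end{align}
Here $a_k$ measures how well transmitter $k$ is heard by all receivers together, and $b_j$ is the largest power that can be delivered to receiver $j$. The formula says that user $k$ must spend power $(2^{R_k}-1)/a_k$ to introduce its message into the network, and that this is the only interference that cannot be avoided. We prove the following.
\begin{itemize}
\item For every nonsingular $H$, the gap to \eqref{eq:O} is independent of the SNR (Theorem \ref{thm:gap}). Theorem \ref{thm:mimo} gives a counterpart for multiple antennas.
\item When one link dominates each row and each column of $H$, the gap is independent of $K$ and tends to zero as the dominance grows (Theorem \ref{thm:vanish}).
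\item Under weak interference, a vanishing gap needs only feedback from nearby receivers (Theorem \ref{thm:radius}).
\end{itemize}
For example, let $|H_{jk}|^2=P^{\alpha_{jk}}$ with $0\le\alpha_{jk}<\min(\alpha_{jj},\alpha_{kk})$ for $j\neq k$, and let the phases be arbitrary. The generalized degrees-of-freedom (g.d.o.f.) region, in which rates are normalized by $\log P$, is then
\begin{align}\label{eq:gdof}
0\le d_k\le\alpha_{kk},\qquad d_j+d_k\le\alpha_{jj}+\alpha_{kk}-\alpha_{jk}\quad(j\ne k).
\end{align}
These are the two-user constraints of Suh and Tse, and all of them can be met at once.

Two limits should be stated at the outset. In \cite{ST09} each transmitter hears only its own receiver. Our outer bound holds in that model too, but we do not determine its capacity, which for $K\ge3$ can be much smaller. Our gap also grows when $H$ approaches a singular matrix.

Earlier approximations for two users cover multiple antennas \cite{AAW}, noisy feedback \cite{QPEG}, and all patterns of feedback links in the symmetric channel \cite{Sahai}. For more users, Kramer \cite{Kramer} and Truong and Yamamoto \cite{TY} designed linear feedback codes. Mohajer, Tandon and Poor approximated the symmetric capacity when all cross gains are equal \cite{MTP}, and treated the cyclic Z-channel \cite{TMP}. Feedback does not raise the $K/2$ degrees of freedom of a generic channel \cite{CJ}, but it permits short alignment schemes \cite{PSD,NCNC}. We know of no earlier approximation of the feedback capacity region for general $K$ and unstructured gains. Section \ref{sec:compare} gives a closer comparison.

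\section{Model}

At time $i$ the channel is
\begin{align}
Y_i=HX_i+Z_i,\qquad H\in\mathbb{C}^{K\times K},\qquad Z_i\sim\CN(0,I),
\end{align}
with noise independent over time. The matrix $H$ is constant and known to all nodes. The messages $W_1,\dots,W_K$ are independent and uniform. With \emph{full feedback}, a code of length $N$ has
\begin{align}
X_{ki}=f_{ki}(W_k,Y^{i-1}),\qquad \frac1N\sum_{i=1}^N\E|X_{ki}|^2\le1,
\end{align}
where $Y^{i-1}$ contains the past outputs of all receivers. Receiver $j$ decodes $W_j$ from $Y_j^N$ alone. The capacity region $\mathcal{C}$ is the closure of the set of rate tuples achievable with vanishing error probability.

Join $j$ and $k$ by an edge if $H_{jk}\ne0$ or $H_{kj}\ne0$. With \emph{feedback of radius $r$}, transmitter $k$ hears only the receivers within graph distance $r$ of $k$. Radius $0$ is the model of \cite{ST09}. In a fully connected channel, radius $1$ is full feedback. Feedback is full unless stated otherwise.

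Logarithms are to base two. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_\infty$ for the largest absolute row sum. Put $G=H^{-1}$ when it exists, and
\begin{align}
b_j=\Big(\sum_k|H_{jk}|\Big)^2 .
\end{align}
A positive vector $a$ is \emph{admissible} if $H^*H\preceq\diag(a)$. Let $\cO(a)$ be the set of $R\ge0$ satisfying \eqref{eq:O}. A region is \emph{within $\delta$ bits} of a larger one if, for each $R$ in the larger one, it contains the tuple with entries $(R_k-\delta)^+$.

In the linear deterministic model, $X_k\in\mathbb{F}^{M_k}$ and $Y_j\in\mathbb{F}^{L_j}$ for a finite field $\mathbb{F}$. The channel is $Y_j=\sum_kH_{jk}X_k$, and the $H_{jk}$ are matrices. We begin with this model because it displays both halves of the Gaussian proof.

\section{A Deterministic Interference Channel}

\begin{theorem}\label{thm:det}
Suppose that the block matrix $H$ is invertible. The feedback capacity region is the set of $R\ge0$ such that, for all $j$,
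\begin{align}\label{eq:det}
R_j\le H(X_j|Q),\qquad R_j\le L_j\log|\mathbb{F}|-H\Big(\sum_{k\ne j}H_{jk}X_k\,\Big|\,Q\Big)
\end{align}
for some distribution $p(q)\prod_kp(x_k|q)$ with $|\mathcal{Q}|\le2K+1$.
\end{theorem}

\subsection{Proof of Achievability}

Each user sends messages $W_k(1),\dots,W_k(m)$ in $m+1$ long blocks. The symbols $W_k(0)$ and $W_k(m+1)$ are constants. Draw a time-sharing sequence from $p(q)$, and draw new codebooks for each block. In block $t$, user $k$ has a \emph{fresh} codeword $U_k$, indexed by $W_k(t)$ and drawn from $p(x_k|q)$. It also has a \emph{cooperative} codeword $V_k$, indexed by $W_k(t-1)$ and drawn uniformly over $\mathbb{F}^{L_k}$. The input is
\begin{align*}
X=U+H^{-1}V .
\end{align*}

\textbf{Decoding at the transmitters:} Suppose that all transmitters know the messages of block $t-1$. They can then form $X$ and, after the block, compute $U=H^{-1}(Y-V)$. They recover $W_k(t)$ reliably if $R_k<H(X_k|Q)$.

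\textbf{Decoding at the receivers:} Receiver $j$ works backward. Knowing $W_j(t)$, it removes $H_{jj}U_j$ from block $t$ and is left with $V_j+\sum_{k\ne j}H_{jk}U_k$. This is an additive-noise channel with a uniform input. It yields $W_j(t-1)$ at any rate below the second bound in \eqref{eq:det}. Letting $m\to\infty$ completes the proof.

\subsection{Proof of Converse}

Since $H$ is invertible, $y^{i-1}$ determines $x^{i-1}$. The event $\{Y^{i-1}=y^{i-1}\}$ is therefore the intersection over $k$ of the events
\begin{align*}
\{f_{kl}(W_k,y^{l-1})=x_{kl}\text{ for all }l<i\}.
\end{align*}
Each of these concerns one message, so the messages remain independent given $Y^{i-1}$. By Fano's inequality, with $\epsilon_N\to0$,
\begin{align*}
N(R_j-\epsilon_N)&\le\sum_iI(W_j;X_i|Y^{i-1})=\sum_iH(X_{ji}|Y^{i-1}),\\
N(R_j-\epsilon_N)&\le H(Y_j^N)-\sum_iH(Y_{ji}|W_j,Y^{i-1})\\
&\le NL_j\log|\mathbb{F}|-\sum_iH\Big(\sum_{k\ne j}H_{jk}X_{ki}\,\Big|\,Y^{i-1}\Big).
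\end{align*}
Take $Q=(i,Y^{i-1})$ with $i$ uniform. Carath\'eodory's theorem, applied to the $2K$ entropies in \eqref{eq:det}, bounds $|\mathcal{Q}|$ and shows that the region is closed. The converse follows.

\textbf{The model of bit levels \cite{ADT}:} Here $X_k$ and $Y_k$ have $n_{kk}$ bits. The top $n_{jk}$ bits of $X_k$ are added to the bottom $n_{jk}$ bits of $Y_j$.

\begin{corollary}\label{cor:adt}
If $n_{jk}<\min(n_{jj},n_{kk})$ for $j\ne k$, the capacity region is given by $0\le R_k\le n_{kk}$ and $R_j+R_k\le n_{jj}+n_{kk}-n_{jk}$ for $j\ne k$.
\end{corollary}
\begin{IEEEproof}
Number the levels from the top. Every cross link moves a bit to a level with a larger number, so $H$ is unitriangular in a suitable order. The entropy of the interference in \eqref{eq:det} is at least $H(H_{jk}X_k|Q)\ge R_k-n_{kk}+n_{jk}$. This gives the converse.

For achievability, let $Q$ be uniform on $[0,1)$, and let $X_k$ be uniform on its lowest $\lfloor R_k+Q\rfloor$ levels. Only finitely many input laws occur, and $H(X_k|Q)=R_k$. The interference at receiver $j$ occupies on average $\max_{k\ne j}(R_k-n_{kk}+n_{jk})^+\le n_{jj}-R_j$ levels.
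\end{IEEEproof}

\section{The Gaussian Interference Channel}

\subsection{An Achievable Region}

\begin{theorem}\label{thm:inner}
Let $H$ be nonsingular, and let $v_k,q_j\ge0$ satisfy
\begin{align}\label{eq:power}
v_k+\sum_j|G_{kj}|^2q_j\le1\qquad\text{for all }k.
\end{align}
Then $\mathcal{C}$ contains every $R\ge0$ such that, for all $k$ and $j$,
\begin{align}
R_k&\le\log\Big(1+\frac{v_k}{\sum_l|G_{kl}|^2}\Big),\label{eq:up}\\
R_j&\le\log\frac{1+\sum_k|H_{jk}|^2v_k+q_j}{1+\sum_{k\ne j}|H_{jk}|^2v_k}.\label{eq:down}
\end{align}
\end{theorem}
\begin{IEEEproof}
By continuity we may assume that \eqref{eq:power} is strict, and that positive rates lie strictly below their bounds. Use $m+1$ blocks of length $n$ as above. For each block, independently draw codewords $U_k(W_k(t))$ and $V_k(W_k(t-1))$ with i.i.d.\ entries $\CN(0,v_k)$ and $\CN(0,q_k)$. Transmitter $k$ sends coordinate $k$ of
\begin{align*}
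X=U+GV,
\end{align*}
using its estimates of the previous messages. It sends zero if the energy of the block would exceed $n$.

Until the first decoding error or energy violation, the system agrees with an ideal one in which previous messages are known and nothing is truncated. It suffices to bound the probabilities of these finitely many events in the ideal system, averaged over the codebooks. Energy violations have vanishing probability by \eqref{eq:power} and the law of large numbers. The ideal output is $Y=HU+V+Z$.

\textbf{Decoding at the transmitters:} After block $t$, each transmitter computes $G(Y-V)=U+GZ$. Coordinate $k$ is a Gaussian channel with noise variance $\sum_l|G_{kl}|^2$. Thus \eqref{eq:up} suffices to decode $W_k(t)$.

\textbf{Decoding at the receivers:} Receiver $j$ decodes $W_j(t)$ after block $t+1$, already knowing $W_j(t-1)$. Put $\nu_j=1+\sum_{k\ne j}|H_{jk}|^2v_k$. In block $t$ it removes $V_j$ and sees $H_{jj}U_j$ in noise of variance $\nu_j$. In block $t+1$ it sees $V_j$ in noise of variance $\nu_j+|H_{jj}|^2v_j$. In the code ensemble these are independent Gaussian channels, carrying independent codewords for the same message. Joint typicality decoding succeeds at rates below
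\begin{align*}
\log\Big(1+\frac{|H_{jj}|^2v_j}{\nu_j}\Big)+\log\Big(1+\frac{q_j}{\nu_j+|H_{jj}|^2v_j}\Big),
\end{align*}
which is the bound \eqref{eq:down}. Let $n\to\infty$ and then $m\to\infty$.
\end{IEEEproof}

\textbf{Remarks on the achievable scheme:} The ingredients are known. Superposing fresh and cooperative codewords goes back to Cover and Leung \cite{CL}, and appears in the cribbing schemes of \cite{WvdM}. Zero forcing of a cooperative layer is used for two users in \cite{PV}. For sliding-window decoding see \cite{EGK}. The new point is that this simple combination is nearly optimal.

\subsection{An Outer Bound}

\begin{theorem}\label{thm:outer}
For every $H$ and every admissible $a$, we have $\mathcal{C}\subseteq\cO(a)$.
\end{theorem}
\begin{IEEEproof}
With noise, the messages are generally dependent given the past outputs. We restore independence by revealing more. Let $C=H\diag(a)^{-1/2}$, so that $\|C\|\le1$. Realize the noise as $Z=C\tilde Z+Z'$, where $\tilde Z\sim\CN(0,I)$ and $Z'\sim\CN(0,I-CC^*)$ are independent. Define
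\begin{align}
S_{ki}=\sqrt{a_k}\,X_{ki}+\tilde Z_{ki},\qquad T_i=\big(S^{i-1},(Z')^{i-1}\big).
\end{align}
Then $Y_i=CS_i+Z_i'$. In particular, $Y^{i-1}$ is a function of $T_i$, and $X_{ki}$ is a function of $(W_k,T_i)$. Put
\begin{align*}
r_k=\frac1N\sum_ih(S_{ki}|T_i)-\log\pi e .
\end{align*}
The power constraint gives $r_k\le\log(1+a_k)$. Moreover,
\begin{align}\label{eq:rk}
N(R_k-\epsilon_N)\overset{(a)}{\le}\sum_iI(W_k;S_i,Z_i'|T_i)\overset{(b)}{=}\sum_iI(W_k;S_{ki}|T_i)=Nr_k .
\end{align}
Step $(a)$ uses Fano's inequality and the fact that $T_{N+1}$ determines $Y_k^N$. Step $(b)$ uses Claim \ref{cl:ind} below. This proves the first inequality in \eqref{eq:O}.

Now fix $j$. By Minkowski's inequality, the average power of $Y_j$ is at most $1+b_j$. Fano's inequality and further conditioning give
\begin{align}\label{eq:rx}
N(R_j-\epsilon_N)\le h(Y_j^N)-h(Y_j^N|W_j)\le N\log\pi e(1+b_j)-\sum_ih(Y_{ji}|W_j,T_i).
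\end{align}
Put $s_k=|H_{jk}|^2/a_k$ for $k\ne j$, and $s_0=1-\sum_{k\ne j}s_k\ge0$. Given $W_j=w$ and $T_i=t$, the output $Y_{ji}$ is a constant plus
\begin{align}\label{eq:split}
\sum_{k\ne j}C_{jk}S_{ki}+\big(C_{jj}\tilde Z_{ji}+Z'_{ji}\big).
\end{align}
By Claim \ref{cl:ind}, these summands are independent and their laws do not depend on $w$. The last summand is $\CN(0,s_0)$.

For independent complex scalars, the entropy power inequality reads $2^{h(\xi+\xi')}\ge2^{h(\xi)}+2^{h(\xi')}$ \cite{EGK}. Writing $x_k=h(S_{ki}|T_i=t)-\log\pi e$, we obtain
\begin{align*}
h(Y_{ji}|W_j=w,T_i=t)-\log\pi e\ge\log\Big(s_0+\sum_{k\ne j}s_k2^{x_k}\Big).
\end{align*}
The right side is convex and nondecreasing in $x$. Average over $w$, $t$ and $i$, and apply Jensen's inequality. Together with \eqref{eq:rk} and \eqref{eq:rx}, this gives
\begin{align*}
R_j-\epsilon_N\le\log(1+b_j)-\log\Big(s_0+\sum_{k\ne j}s_k2^{R_k-\epsilon_N}\Big).
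\end{align*}
In the limit $N\to\infty$ we obtain the second inequality in \eqref{eq:O}.
\end{IEEEproof}

\begin{claim}\label{cl:ind}
Given $T_i$, the triples $(W_k,\tilde Z_{ki},S_{ki})$, $1\le k\le K$, and the vector $Z_i'$ are mutually independent.
\end{claim}
\begin{IEEEproof}
Fix $(z')^{i-1}$, and let $\phi$ be the $\CN(0,1)$ density. The joint density of the messages and $S^{i-1}$ is
\begin{align*}
\prod_k\Big[p(w_k)\prod_{l<i}\phi\big(s_{kl}-\sqrt{a_k}\,f_{kl}(w_k,y^{l-1})\big)\Big],\qquad y_l=Cs_l+z_l'.
\end{align*}
For fixed $s^{i-1}$, the $k$th factor depends on $w_k$ alone. Hence the messages are independent given $T_i$. The noises $\tilde Z_{1i},\dots,\tilde Z_{Ki},Z_i'$ are independent of each other and of $(W_1,\dots,W_K,T_i)$. Finally, $S_{ki}$ is a function of $(W_k,\tilde Z_{ki},T_i)$.
\end{IEEEproof}

\textbf{Remarks on the outer bound:} Adding a virtual output to control the dependence created by feedback is an idea of Hekstra and Willems \cite{HW}. Dependence balance was applied to Gaussian networks in \cite{TU}. Here we choose the virtual outputs so that no dependence is created at all. This lets the entropy power inequality account for all $K-1$ interferers together.

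\subsection{Capacity Region to Within a Constant Gap}

For $R\in\cO(a)$, define
\begin{align}\label{eq:u}
u_k=\frac{2^{R_k}-1}{a_k}\in[0,1],\qquad J_j=\sum_{k\ne j}|H_{jk}|^2u_k,\qquad\text{so that}\quad 2^{R_j}\le\frac{1+b_j}{1+J_j}.
\end{align}
We repeatedly use $1+\gamma x\ge\gamma(1+x)$ for $0\le\gamma\le1$.

\begin{theorem}\label{thm:gap}
Let $H$ be nonsingular, let $a$ be admissible, and put
\begin{align}
\kappa=\max_k\sum_j|G_{kj}|^2\max(a_k,b_j).
\end{align}
Then $\mathcal{C}$ is within $\log2\kappa$ bits of $\cO(a)$. The choice $a_k=\|H\|^2$ gives $\kappa\le K\|H\|^2\|H^{-1}\|^2$, a bound that does not change when $H$ is scaled.
\end{theorem}
\begin{IEEEproof}
Admissibility gives $GG^*\succeq\diag(a)^{-1}$, so $\kappa\ge1$. Given $R\in\cO(a)$, choose $v_k=u_k/2$ and $q_j=b_j/(2\kappa)$. Then \eqref{eq:power} holds. The right sides of \eqref{eq:up} and \eqref{eq:down} are at least, respectively,
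\begin{align*}
\log\Big(1+\frac{2^{R_k}-1}{2\kappa}\Big)\ge R_k-\log2\kappa,\qquad
\log\frac{1+b_j/(2\kappa)}{1+J_j}\ge R_j-\log2\kappa .
\end{align*}
Both right sides are also nonnegative, which proves the gap. The last assertion follows from $b_j\le K\|H\|^2$ and $\sum_j|G_{kj}|^2\le\|G\|^2$.
\end{IEEEproof}

Unequal link strengths need not make $\kappa$ large. When the diagonal part $\Lambda$ of $H$ is invertible, write
\begin{align}\label{eq:EF}
H=(I+E)\Lambda=\Lambda(I+F),\qquad G=\Lambda^{-1}(I+E)^{-1}=(I+F)^{-1}\Lambda^{-1}.
\end{align}
The next result covers all magnitudes in the weak interference regime. The channel is still constant; random phases serve only to measure the set of exceptional channels.

\begin{corollary}\label{cor:weak}
Suppose that $H_{kk}\ne0$ and $|H_{jk}|\le\min(|H_{jj}|,|H_{kk}|)$ for all $j,k$. Then $a_k=K^2|H_{kk}|^2$ is admissible. Averaged over independent uniform phases of the direct gains, the gap $\log2\kappa$ is at most $1+(K+2)\log K$.
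\end{corollary}
\begin{IEEEproof}
The entries of $I+E$ and $I+F$ have modulus at most one. Hence $\|I+E\|\le K$, which gives admissibility, and $b_j\le K^2|H_{jj}|^2$. The two matrices have the same determinant $\Delta$. By Hadamard's inequality, their squared cofactors are at most $K^{K-1}$ in modulus. So \eqref{eq:EF} gives $\kappa\le K^{K+2}/|\Delta|^2$.

The determinant $\Delta$ is a polynomial in the unit complex numbers $|H_{kk}|/H_{kk}$, with constant term $1$. It is nonzero almost surely. Jensen's formula, applied one variable at a time, gives $\E\log|\Delta|\ge0$.
\end{IEEEproof}

\subsection{Capacity Region to Within a Vanishing Gap}

Let $\pi$ be a permutation with $g_k=|H_{\pi(k)k}|>0$ for all $k$. We call $H$ \emph{$\eta$-dominant along $\pi$} if all row and column sums of the matrix
\begin{align}
\varepsilon_{kl}=\frac{|H_{\pi(k)l}|}{\min(g_k,g_l)}\quad(k\ne l),\qquad\varepsilon_{kk}=0,
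\end{align}
are at most $\eta$. The identity permutation describes weak interference. Other permutations describe networks in which some of the strongest links lead to unintended receivers. The condition compares the links with each other, and places no limit on their strength relative to the noise.

\begin{theorem}\label{thm:vanish}
Let $H$ be $\eta$-dominant along $\pi$, with $\eta<1$. Then $a_k=(1+\eta)^2g_k^2$ is admissible, and $\mathcal{C}$ is within
\begin{align}
\log\frac{(1+\eta)^2}{(1-\eta)^4}\ \text{ bits}
\end{align}
of $\cO(a)$.
\end{theorem}
\begin{IEEEproof}
Apply \eqref{eq:EF} to the matrix whose $k$th row is row $\pi(k)$ of $H$. The moduli of the entries of $E$ and $F$ are bounded by those of $\varepsilon$. Hence $\|E\|_\infty,\|F\|_\infty\le\eta$, and $\|E\|\le\eta$ by the Schur test. It follows that $H$ is nonsingular, $a$ is admissible, and
\begin{align}\label{eq:dom}
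b_{\pi(k)}\le(1+\eta)^2g_k^2,\qquad\sum_j|G_{kj}|^2\le\frac1{(1-\eta)^2g_k^2}.
\end{align}

Given $R\in\cO(a)$, use \eqref{eq:u} and choose
\begin{align*}
\theta=(1-\eta)^2,\qquad v_k=\theta u_k,\qquad q_{\pi(k)}=\theta g_k^2(1-u_k).
\end{align*}
The matrix $\Pi=(I+F)^{-1}$ satisfies $\|\Pi-I\|_\infty\le\eta/(1-\eta)$. The left side of \eqref{eq:power} equals $\theta\big(u_k+\sum_l|\Pi_{kl}|^2(1-u_l)\big)$, which is at most one by Claim \ref{cl:power} below.

By \eqref{eq:dom}, the right side of \eqref{eq:up} is at least
\begin{align*}
\log\Big(1+\frac{(1-\eta)^4}{(1+\eta)^2}\big(2^{R_k}-1\big)\Big)\ge R_k-\log\frac{(1+\eta)^2}{(1-\eta)^4}.
\end{align*}
For $j=\pi(k)$, the numerator in \eqref{eq:down} is at least $1+g_k^2v_k+q_j=1+\theta g_k^2$. The denominator is at most $1+J_j$. By \eqref{eq:u} and \eqref{eq:dom}, the right side of \eqref{eq:down} is therefore at least $R_j-\log\frac{(1+\eta)^2}{(1-\eta)^2}$.
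\end{IEEEproof}

\begin{claim}\label{cl:power}
If $\|\Pi-I\|_\infty\le\eta/(1-\eta)$ and $u\in[0,1]^K$, then $u_k+\sum_l|\Pi_{kl}|^2(1-u_l)\le(1-\eta)^{-2}$.
\end{claim}
\begin{IEEEproof}
The left side is at most
\begin{align*}
\max(1,|\Pi_{kk}|)^2+\sum_{l\ne k}|\Pi_{kl}|^2\le\Big(\max(1,|\Pi_{kk}|)+\sum_{l\ne k}|\Pi_{kl}|\Big)^2\le\big(1+\|\Pi-I\|_\infty\big)^2 .
\end{align*}
\end{IEEEproof}

\begin{corollary}\label{cor:dof}
Fix $K\ge2$.
\begin{enumerate}
\item Under the assumptions preceding \eqref{eq:gdof}, the g.d.o.f.\ region is \eqref{eq:gdof}.
\item Let $H=\sqrt P\,H_0$ with $H_0$ fixed and nonsingular. The degrees-of-freedom region is given by $0\le d_k\le1$, and $d_j+d_k\le1$ whenever $j\ne k$ and $(H_0)_{jk}\ne0$.
\item Let $|H_{kk}|^2=\SNR$, and $|H_{jk}|^2=\INR=\SNR^\alpha$ for $j\ne k$, with $0<\alpha<1$. For arbitrary phases, as $\SNR\to\infty$ the symmetric capacity is
\begin{align}\label{eq:sym}
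C_{\mathsf{sym}}=\log\SNR-\tfrac12\log\big((K-1)\INR\big)+o(1).
\end{align}
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In the notation of the proof of Theorem \ref{thm:outer}, the bracket in \eqref{eq:O} is $s_0+\sum_{k\ne j}s_k2^{R_k}$. It lies between $\max(1,\max_{k\ne j}s_k2^{R_k})$ and $K$ times this maximum. Thus $\cO(a)$ is contained in the polytope
\begin{align*}
0\le R_j\le\log\big(1+\min(a_j,b_j)\big),\qquad R_j+R_k\le\log\frac{(1+b_j)a_k}{|H_{jk}|^2}\quad(j\ne k,\ H_{jk}\ne0).
\end{align*}
It is also within $\log K$ bits of this polytope. To see this, note that if a rate $R_j$ is reduced to zero, its constraint in \eqref{eq:O} holds because $J_j\le b_j$.

Part 1 follows from Theorem \ref{thm:vanish}, since $\eta\to0$. Part 2 follows from Theorem \ref{thm:gap}. In part 3 we again have $\eta\to0$, and $a_k,b_j=(1+o(1))\SNR$. The largest symmetric rate in $\cO(a)$ is $\log x$, where
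\begin{align*}
x\Big(1+\frac{(K-1)\INR}{a_1}(x-1)\Big)=1+b_1 .
\end{align*}
Its solution is $x=(1+o(1))\SNR/\sqrt{(K-1)\INR}$.
\end{IEEEproof}

\subsection{Feedback from a Bounded Neighborhood}

In a large sparse network, it is unrealistic for every transmitter to hear every receiver. It is also unnecessary.

\begin{theorem}\label{thm:radius}
Let $H$ be $\eta$-dominant along the identity, with $\eta<1$, and let $a_k=(1+\eta)^2g_k^2$. For an integer $d\ge0$, put $\tau=\eta^{d+1}\max_kg_k$. With feedback of radius $2d$, the capacity region is within
\begin{align}\label{eq:radius}
\log\frac{(1+\eta)^2(1+2\tau^2)}{(1-\eta)^6}\ \text{ bits}
\end{align}
of $\cO(a)$.
\end{theorem}
\begin{IEEEproof}
The outer bound is Theorem \ref{thm:outer}. For achievability, we truncate the two inverses in \eqref{eq:EF}. Put
\begin{align*}
\Pi=\sum_{l=0}^d(-F)^l,\qquad \Pi'=\sum_{l=0}^d(-E)^l,\qquad\Phi=(-F)^{d+1},\qquad\Psi=(-E)^{d+1}.
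\end{align*}
Then $H\Pi=\Lambda(I-\Phi)$ and $\Pi'H=(I-\Psi)\Lambda$. The entries of $\Pi$ and $\Pi'$ vanish beyond distance $d$. Also,
\begin{align*}
\|\Pi-I\|_\infty\le\frac\eta{1-\eta},\qquad\|\Pi'\|_\infty\le\frac1{1-\eta},\qquad\|\Phi\|_\infty,\|\Psi\|_\infty\le\eta^{d+1}.
\end{align*}
Fix $R\in\cO(a)$ and $\theta=(1-\eta)^2$. Use the blocks, random codebooks and error analysis of Theorem \ref{thm:inner}. Give $U_k$ power $\theta u_k$, give $V_k$ power $\theta(1-u_k)$, and send
\begin{align*}
X=U+\Pi V .
\end{align*}
Claim \ref{cl:power} gives the power constraint. Transmitter $k$ needs only the previous messages of users within distance $d$.

\textbf{Decoding at the receivers:} We have
\begin{align*}
Y_j=(HU)_j+\Lambda_{jj}(1-\Phi_{jj})V_j+Z_j+Z_j'',\qquad Z_j''=-\Lambda_{jj}\sum_{l\ne j}\Phi_{jl}V_l .
\end{align*}
In the ensemble, $Z_j''$ is Gaussian with variance at most $\tau^2$, and is independent of $U$, $V_j$ and $Z$. Also $|1-\Phi_{jj}|\ge1-\eta$. The received powers of $U_j$ and $V_j$ therefore add up to at least $(1-\eta)^4g_j^2$. The two-block decoder supports a rate of at least
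\begin{align*}
\log\frac{1+(1-\eta)^4g_j^2}{(1+\tau^2)(1+J_j)}\ge R_j-\log\frac{(1+\eta)^2(1+\tau^2)}{(1-\eta)^4}.
\end{align*}

\textbf{Decoding at the transmitters:} After block $t$, transmitter $k$ must remove cooperative codewords from the outputs it hears. Some of these carry messages from users beyond distance $d$. To obtain them, it runs the decoder of each receiver $j$ within distance $2d$. That decoder uses only $Y_j$, and delivers $W_j(t-1)$ after block $t$.

Transmitter $k$ thus subtracts the term in $V_j$ from $Y_j$. It obtains, for all these $j$, coordinate $j$ of $Y'=HU+Z+Z''$. For each $l$ within distance $d$ of $k$, it can then compute
\begin{align*}
(\Pi'Y')_l=(1-\Psi_{ll})\Lambda_{ll}U_l-\sum_{p\ne l}\Psi_{lp}\Lambda_{pp}U_p+\big(\Pi'(Z+Z'')\big)_l .
\end{align*}
The three terms are independent Gaussians in the ensemble. The second has variance at most $\tau^2$. By Minkowski's inequality, the third has variance at most $(1+\tau^2)/(1-\eta)^2$. So the signal-to-noise ratio for $U_l$ is at least
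\begin{align*}
\frac{(1-\eta)^4g_l^2\,\theta u_l}{1+2\tau^2}=\frac{(1-\eta)^6}{(1+\eta)^2(1+2\tau^2)}\big(2^{R_l}-1\big).
\end{align*}
Hence $W_l(t)$ is decodable once $R_l$ is reduced by \eqref{eq:radius}. These are the messages needed for block $t+1$.
\end{IEEEproof}

For example, suppose that the graph has degree at most $D$, the direct links have power $\SNR$, and the cross links have power at most $\SNR^\alpha$, with $0\le\alpha<1$. We can take $\eta=D\,\SNR^{-(1-\alpha)/2}$. For any fixed $d>\alpha/(1-\alpha)$, the gap \eqref{eq:radius} tends to zero as $\SNR\to\infty$, \emph{uniformly in the size of the network}. For $\alpha<1/2$, radius $2$ suffices.

\subsection{Comparison to Related Work \cite{ST09,MTP,TMP,TIN}}\label{sec:compare}

For two symmetric users, Corollary \ref{cor:adt} gives the rate $n-m/2$ found in \cite{ST09}, where $n$ and $m<n$ count the direct and cross levels. For equal cross gains, \eqref{eq:sym} has the slope $1-\alpha/2$ found in \cite{MTP}. The scheme of \cite{MTP} needs only radius $0$, but it decodes a sum of lattice codewords and relies on the equality of the gains. With shared feedback, the gains can be unstructured, and we also obtain the constant term.

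Without feedback, treating interference as noise is g.d.o.f.\ optimal when each $\alpha_{kk}$ is at least the \emph{sum} of the largest cross exponents in its row and its column \cite{TIN}. Our region \eqref{eq:gdof} needs only that $\alpha_{kk}$ exceed each of them. In the symmetric channel, treating interference as noise at full power loses $\log((K-1)\INR)+o(1)$ bits per user. By \eqref{eq:sym}, the best feedback code recovers half of this loss, up to $o(1)$.

Sharing is essential for $K\ge3$, in line with the results on cyclic channels in \cite{TMP}. Take
\begin{align*}
Y_1=gX_3+Z_1,\qquad Y_2=gX_1+Z_2,\qquad Y_3=gX_2+Z_3 .
\end{align*}
Here $\eta=0$, so Theorem \ref{thm:vanish} gives the sum capacity $\frac32\log(1+|g|^2)$. With radius $0$, an observer of $(Y_1^N,Z_2^N,Z_3^N)$ can decode $W_1$ and rebuild $X_1^N$ and $Y_2^N$. It can then decode $W_2$ and, in the same way, $W_3$. The sum rate is therefore at most $\frac1N[h(Y_1^N)-h(Z_1^N)]+\epsilon_N\le\log(1+|g|^2)+\epsilon_N$.

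Some condition on $H$ is also necessary. If all gains equal $\sqrt P$, even full cooperation gives only one degree of freedom, whereas \eqref{eq:O} allows $K/2$.

\section{Discussion and Conclusion}

With shared feedback, interference has a simple price. A message disturbs the other receivers only while it is being introduced. The power needed to introduce it is set by its rate and by how well the whole network hears its transmitter. Once the feedback has spread the message, it can be delivered with almost no further disturbance. The outer bound shows that no structured or nonlinear code avoids this price, beyond the stated gaps.

This gives the capacity region within a gap independent of the SNR for every nonsingular channel. It gives a vanishing gap for weakly interfering networks of any size, and in sparse networks the feedback need travel only a few hops. Our arguments do not determine the capacity with radius $0$. They also do not give a gap that is uniform over nearly singular matrices, where constraints on larger groups of users must enter.

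\appendices
\section{Multiple Antennas}

Let transmitter $k$ have $M_k$ antennas, each with unit power, and let receiver $j$ have $L_j$ antennas. Assume that $\sum_kM_k=\sum_jL_j=M$ and that $H$ is nonsingular. Choose $\kappa\ge1$ and block diagonal matrices $A=\diag(A_k)$ and $B=\diag(B_j)$ with
\begin{align*}
H^*H\preceq A\preceq\kappa H^*H,\qquad HH^*\preceq B\preceq\kappa HH^* .
\end{align*}
The choice $A=B=\|H\|^2I$, $\kappa=\|H\|^2\|H^{-1}\|^2$ always works. For covariances $0\preceq\Gamma_k\preceq I$, define the nonnegative quantities
\begin{align*}
\varphi_k(\Gamma)&=\log\det(I+A_k\Gamma_k),\\
\psi_j(\Gamma)&=\log\det(I+B_j)-\log\det\Big(I+\sum_{k\ne j}H_{jk}\Gamma_kH_{jk}^*\Big).
\end{align*}
Let $\mathcal{R}$ consist of all $R\ge0$ such that $R_k\le\min(\E\varphi_k(\Gamma),\E\psi_k(\Gamma))$ for all $k$, for some finitely supported random $\Gamma$. Put $m_k=\max(M_k,L_k)$.

\begin{theorem}\label{thm:mimo}
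If $R\in\mathcal{R}$, the rates $\big(R_k-m_k\log2\kappa\big)^+$ are achievable. If $R$ is achievable, the rates $\big(R_k-m_k\log(2(M+2)^2)\big)^+$ belong to $\mathcal{R}$.
\end{theorem}

\textbf{Achievability Proof}: Use the scheme of Theorem \ref{thm:inner} with $U_k\sim\CN(0,\Gamma_k/2)$ and $V_j\sim\CN(0,B_j/(2\kappa))$. Time-share the values of $\Gamma$ within each block. Since $GBG^*\preceq\kappa I$, the input covariance is at most $I$.

At the transmitters, the noise $GZ$ has covariance $(H^*H)^{-1}\preceq\kappa A^{-1}$. They can therefore decode user $k$ at rates below
\begin{align*}
\E\log\det\big(I+A_k\Gamma_k/(2\kappa)\big)\ge\E\varphi_k-M_k\log2\kappa .
\end{align*}
At receiver $j$, the output covariance is at least $I+B_j/(2\kappa)$. The covariance of interference plus noise is at most $I+\sum_{k\ne j}H_{jk}\Gamma_kH_{jk}^*$. The two-block decoder thus supports a rate of at least $\E\psi_j-L_j\log2\kappa$.

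\textbf{Converse Proof}: Put $D_k=I+2A_k$ and $C=H\diag(D_k)^{-1/2}$, so that $CC^*\preceq I/2$. Repeat the construction of Theorem \ref{thm:outer} with $S_k=D_k^{1/2}X_k+\tilde Z_k$. Claim \ref{cl:ind} holds with the same proof. The Gaussian summand in \eqref{eq:split}, denoted by $\zeta_j$, has covariance
\begin{align*}
\Omega_j=I-\sum_{k\ne j}C_{jk}C_{jk}^*\succeq I/2 .
\end{align*}
Let $\zeta_k'\sim\CN(0,D_k)$ be further independent noises.

Write $\bar h(\xi)=h(\xi)-(\dim\xi)\log\pi e$. Let $\langle\cdot\rangle$ denote conditioning on $T_i$ and averaging over $i$. The average input second-moment matrix has trace at most $M$, so it is at most $MI$. We obtain
\begin{align*}
R_k-\epsilon_N&\le\langle\bar h(S_k)\rangle,\\
R_j-\epsilon_N&\le\log\det(I+MB_j)-\Big\langle\bar h\Big(\sum_{k\ne j}C_{jk}S_k+\zeta_j\Big)\Big\rangle,\\
0&\le\log\det\big((M+2)D_k\big)-\langle\bar h(S_k+\zeta_k')\rangle .
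\end{align*}
The first two lines follow as in \eqref{eq:rk} and \eqref{eq:rx}. The third is the Gaussian bound on entropy.

Multiply these lines by $\lambda_k>0$, $\mu_j\ge0$ and $2\lambda_k$, respectively, and add them. Lemma \ref{lem:gauss} below, applied for each value of $T_i$, gives in the limit
\begin{align}\label{eq:weighted}
\sum_k(\lambda_k+\mu_k)R_k\le\max_{\Sigma\succ0}f(\Sigma)+\sum_j\mu_j\log\det(I+MB_j)+2\sum_k\lambda_kM_k\log(M+2),
\end{align}
where
\begin{align*}
f(\Sigma)={}&\sum_k\lambda_k\big[\log\det\Sigma_k-2\log\det(I+D_k^{-1}\Sigma_k)\big]\\
&-\sum_j\mu_j\log\det\Big(\Omega_j+\sum_{k\ne j}C_{jk}\Sigma_kC_{jk}^*\Big).
\end{align*}
The maximum is attained, as the lemma requires. Indeed, $\log x-2\log(1+x)$ tends to $-\infty$ at $0$ and at $\infty$, and the second line of $f$ is bounded above.

Given $\Sigma$, put $\Gamma_k=D_k^{-1/2}(\Sigma_k^{-1}+D_k^{-1})^{-1}D_k^{-1/2}$. Then $\Gamma_k\preceq I$ and $D_k^{1/2}\Gamma_kD_k^{1/2}\preceq\Sigma_k$. It follows that
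\begin{align*}
\frac{\det\Sigma_k}{\det(I+D_k^{-1}\Sigma_k)}&=\det\big(\Gamma_k+2\Gamma_k^{1/2}A_k\Gamma_k^{1/2}\big)\le2^{M_k}\det(I+A_k\Gamma_k),\\
\Omega_j+\sum_{k\ne j}C_{jk}\Sigma_kC_{jk}^*&\succeq\frac12\Big(I+\sum_{k\ne j}H_{jk}\Gamma_kH_{jk}^*\Big).
\end{align*}
Let $c_k=m_k\log(2(M+2)^2)$. Substituting in \eqref{eq:weighted} gives
\begin{align*}
\sum_k(\lambda_k+\mu_k)(R_k-c_k)\le\max_\Gamma\sum_k\big(\lambda_k\varphi_k(\Gamma)+\mu_k\psi_k(\Gamma)\big).
\end{align*}
By continuity this holds for all $\lambda,\mu\ge0$. The vectors $(\varphi(\Gamma),\psi(\Gamma))\in\mathbb{R}^{2K}$ form a compact set. By the separating hyperplane theorem, a finite convex combination of them dominates $(R-c,R-c)$. Its entries are nonnegative, so $(R-c)^+\in\mathcal{R}$.

\textbf{A Lemma for the Converse Proof}: The following is a version with additive noise of the inequality of Anantharam, Jog and Nair \cite{AJN}. The proof uses the Fisher information method of Carlen and Cordero-Erausquin \cite{CCE}.

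\begin{lemma}\label{lem:gauss}
Let $\xi_1,\dots,\xi_K$ be independent complex random vectors with finite second moments and finite entropies. Let $\omega_l=\sum_kF_{lk}\xi_k+\zeta_l$, where $\zeta_l\sim\CN(0,\Omega_l)$ is independent of the $\xi_k$ and $\Omega_l\succ0$. Let $\lambda_k>0$ and $\mu_l\ge0$. Suppose that
\begin{align*}
\sum_k\lambda_k\log\det\Sigma_k-\sum_l\mu_l\log\det\Big(\Omega_l+\sum_kF_{lk}\Sigma_kF_{lk}^*\Big)
\end{align*}
attains its maximum over $\Sigma_k\succ0$. Then $\sum_k\lambda_k\bar h(\xi_k)-\sum_l\mu_l\bar h(\omega_l)$ is at most this maximum.
\end{lemma}
\begin{IEEEproof}
Invertible linear changes of the $\xi_k$ and $\omega_l$ shift both sides equally. We may therefore assume that the maximizer is $\Sigma_k=I$ and that $\Omega_l+\sum_kF_{lk}F_{lk}^*=I$. The maximum is then zero, and the first-order condition is
\begin{align}\label{eq:stat}
\sum_l\mu_lF_{lk}^*F_{lk}=\lambda_kI .
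\end{align}
Center the $\xi_k$. The relative entropy from $\CN(0,I)$ is
\begin{align*}
\mathsf{D}(\xi)=-\bar h(\xi)+\big(\E\|\xi\|^2-\dim\xi\big)\log e .
\end{align*}
By \eqref{eq:stat}, the second-moment terms cancel in the weighted difference. It remains to show that $\sum_l\mu_l\mathsf{D}(\omega_l)\le\sum_k\lambda_k\mathsf{D}(\xi_k)$.

Let $\xi_k(t)=e^{-t}\xi_k+\sqrt{1-e^{-2t}}\,\gamma_k$, with independent $\gamma_k\sim\CN(0,I)$. Then $\omega_l(t)=\sum_kF_{lk}\xi_k(t)+\zeta_l$ has the law of the same flow started at $\omega_l$. For $t>0$, let $\rho_k$ and $\rho_l'$ be the relative scores of $\xi_k(t)$ and $\omega_l(t)$. A relative score is the real gradient of the log density with respect to the standard Gaussian.

Write $\zeta_l=\Omega_l^{1/2}\gamma'$ with $\gamma'$ standard Gaussian. The matrix $[F_{l1},\dots,F_{lK},\Omega_l^{1/2}]$ has orthonormal rows, and $\gamma'$ has relative score zero. Hence
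\begin{align*}
\rho_l'=\E\Big[\sum_kF_{lk}\rho_k\,\Big|\,\omega_l(t)\Big].
\end{align*}
The $\rho_k$ are independent and have mean zero. Jensen's inequality and \eqref{eq:stat} give
\begin{align*}
\sum_l\mu_l\E\|\rho_l'\|^2\le\sum_{l,k}\mu_l\E\|F_{lk}\rho_k\|^2=\sum_k\lambda_k\E\|\rho_k\|^2 .
\end{align*}
By de Bruijn's identity, each relative entropy is the integral over $t>0$ of the mean squared relative score, times one universal constant. Integrating the last inequality proves the lemma.
\end{IEEEproof}

\end{document}
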